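\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\disc}{disc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Hereditary Discrepancy of HAPs: A Short Proof]{A Short Proof of the
  Hereditary Discrepancy Lower Bound for Homogeneous Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Nikolov and Talwar proved that homogeneous arithmetic progressions in
  $\{1,\ldots,n\}$ have hereditary discrepancy at least
  $n^{1/O(\log\log n)}$. We derive their theorem from one application of
  Parseval's identity. The set of large discrepancy is explicit: it
  consists of the products of $15d$ of the first $16d$ primes.
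\end{abstract}

\maketitle

\section{Introduction}

The following statement was conjectured by Erd\H{o}s in the 1930s
(see~\cite{Erdos}) and proved by Tao in 2015.

\begin{theorem}[\cite{Tao}]
  For every $f:\N\to\{-1,+1\}$, the sums $f(a)+f(2a)+\cdots+f(ka)$ are
  unbounded as $a$ and $k$ range over the positive integers.
\end{theorem}

A set of the form $\{a,2a,\ldots,ka\}$ is called a \emph{homogeneous
arithmetic progression}, and Tao's theorem says that the discrepancy of
these progressions in $\{1,\ldots,n\}$ tends to infinity. The growth is
slow, since there are colorings with discrepancy $O(\log n)$. For
\emph{hereditary} discrepancy, an adversary first selects a subset of
$\{1,\ldots,n\}$, and only the selected integers are colored and
counted. Alon and Kalai~\cite{Kalai} bounded this quantity from above by
$n^{O(1/\log\log n)}$, and from below by
$\Omega(\sqrt{\log n/\log\log n})$. Nikolov and Talwar~\cite{NT} then
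showed that the exponent in the upper bound has the right order of
magnitude. The purpose of this note is to give a short, self-contained
proof of their result. They stated it for infinitely many $n$, and we
prove it for all large $n$.

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that, for every sufficiently large $n$,
  some set $W_n\subseteq\{1,\ldots,n\}$ of square-free integers has the
  following property. For each $f:W_n\to\{-1,+1\}$ there is a positive
  integer $a$ with
  \begin{equation*}
    \Bigl|\sum_{\substack{b\in W_n\\ a\mid b}} f(b)\Bigr|
    \geq n^{c/\log\log n}.
  \end{equation*}
\end{theorem}

The proof in~\cite{NT} reduces the theorem to a lower bound for subcubes
of the boolean cube. It passes from subcubes to characters of low weight,
finds a large minor of the character matrix by the Binet--Cauchy formula,
and applies the determinant lower bound of Lov\'asz, Spencer, and
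Vesztergombi~\cite{LSV}. We know of two other proofs of an exponential
bound for subcubes, and either can be used in the same reduction. The
earlier one, by Chazelle and Lvov~\cite{CLboxes}, relies on their trace
bound~\cite{CLtrace}. The later one, by Matou\v{s}ek, Nikolov, and
Talwar~\cite{MNT}, finds the optimal exponent for subcubes by combining
the multiplicativity of the $\gamma_2$ norm with a general theorem
comparing $\gamma_2$ to hereditary discrepancy. The trace bound and the
comparison theorem are themselves derived from the determinant lower
bound, and none of the three arguments exhibits a set $W_n$.

Here we write down $W_n$ and treat each of its colorings directly, with
no general theorem about discrepancy. Like Alon and Kalai, and Nikolov
and Talwar after them, we encode a set system by square-free integers.
The system we encode is a different one: its points are the $d$-element
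subsets of $\{1,\ldots,m\}$, and each of its sets consists of the points
contained in a given $R\subseteq\{1,\ldots,m\}$. For any coloring, the
imbalance inside $R$ is a polynomial of degree $d$ in the $\pm1$
indicator vector of $R$. The coloring decides only the signs of the
$\binom{m}{d}$ leading coefficients, so it cannot make the mean square of
the polynomial small.

Both this set system and the method are classical. Erd\H{o}s and
Spencer~\cite{ES} showed that the system has discrepancy of order
$m^{(d+1)/2}$ when $d$ is fixed and $m$ is large, whereas we need $d$
proportional to $m$. Alon, Doerr, {\L}uczak, and Schoen~\cite{ADLS}
computed the mean square discrepancy of its $d$-partite analogue, a close
relative of Lemma~\ref{lm:K} below. The use of orthogonal functions to
bound mean square discrepancy goes back to Roth~\cite{Roth}. The
contribution of this note is the observation that so simple an estimate
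is enough for Theorem~\ref{thm:main}.

\section{Preliminaries}

Logarithms are to base $2$. We write $[m]=\{1,\ldots,m\}$, and
$\binom{[m]}{d}$ for the family of $d$-element subsets of $[m]$. The
primes are $p_1<p_2<\cdots$, and all we use about their size is
Chebyshev's estimate $p_m=O(m\log m)$.

The \emph{discrepancy} of a family $\mathcal{F}$ of subsets of a finite
set $U$ is
\begin{equation*}
  \disc(\mathcal{F})=\min_{f:U\to\{-1,+1\}}\ \max_{K\in\mathcal{F}}\
  \Bigl|\sum_{u\in K}f(u)\Bigr|.
\end{equation*}
Its \emph{hereditary discrepancy} is the largest discrepancy of
$\{K\cap W:K\in\mathcal{F}\}$ over all $W\subseteq U$.

For $T\subseteq[m]$, let $x^T=\prod_{i\in T}x_i$. If $x$ is uniformly
distributed in $\{-1,+1\}^m$, then $\E[x^Tx^{T'}]$ is $1$ for $T=T'$ and
$0$ otherwise. Expanding the square therefore gives \emph{Parseval's
identity}: for any real numbers $\alpha_T$,
\begin{equation}\label{eq:parseval}
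  \E\Bigl[\Bigl(\sum_{T\subseteq[m]}\alpha_Tx^T\Bigr)^2\Bigr]
  =\sum_{T\subseteq[m]}\alpha_T^2.
\end{equation}

\section{Proof of the Main Theorem}

For integers $1\leq d\leq m$, let $\K^{m,d}=\{K_R\}_{R\subseteq[m]}$ be
the set system on the ground set $\binom{[m]}{d}$ given by
\begin{equation*}
  K_R=\{S\subseteq R:|S|=d\}.
\end{equation*}

\begin{lemma}\label{lm:K}
  For all $1\leq d\leq m$, we have
  $\disc(\K^{m,d})\geq 2^{-d}\binom{m}{d}^{1/2}$.
\end{lemma}

We first deduce the theorem, and prove the lemma in
Section~\ref{sec:K}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $d=\lfloor\log n/(32\log\log n)\rfloor$ and $m=16d$. For
  $R\subseteq[m]$ put $b_R=\prod_{i\in[m]\setminus R}p_i$, and let
  \begin{equation*}
    W_n=\{b_S:S\subseteq[m],\ |S|=d\}.
  \end{equation*}
  The integers $b_R$ are distinct and square-free. For large $n$ we have
  $p_m\leq m^2$ and $2m\leq\log n/\log\log n$, so each of them is at most
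  $m^{2m}\leq(\log n)^{\log n/\log\log n}=n$.

  Now $b_R$ divides $b_S$ exactly when $S\subseteq R$. Given
  $f:W_n\to\{-1,+1\}$, apply Lemma~\ref{lm:K} to the coloring
  $S\mapsto f(b_S)$. We obtain a set $R$ such that $a=b_R$ satisfies
  \begin{equation}\label{eq:embed}
    \Bigl|\sum_{\substack{b\in W_n\\ a\mid b}}f(b)\Bigr|
    =\Bigl|\sum_{S\in K_R}f(b_S)\Bigr|
    \geq 2^{-d}\binom{m}{d}^{1/2}.
  \end{equation}
  Since $\binom{m}{d}\geq(m/d)^d=16^d$, the right-hand side is at least
  $2^d\geq\frac12 n^{1/(32\log\log n)}$. The theorem follows with any
  positive $c<1/32$.
\end{proof}

\section{Lower Bounding the Discrepancy of
  \texorpdfstring{$\K^{m,d}$}{K(m,d)}}\label{sec:K}

\begin{proof}[Proof of Lemma~\ref{lm:K}]
  Fix $f:\binom{[m]}{d}\to\{-1,+1\}$, and consider the polynomial
  \begin{equation*}
    F(x)=\sum_{|S|=d}f(S)\prod_{i\in S}\frac{1+x_i}{2}
    =2^{-d}\sum_{|S|=d}f(S)\sum_{T\subseteq S}x^T.
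  \end{equation*}
  If $x\in\{-1,+1\}^m$ and $R=\{i:x_i=1\}$, then the product indexed by
  $S$ equals $1$ for $S\subseteq R$ and $0$ otherwise. Thus
  $F(x)=\sum_{S\in K_R}f(S)$.

  When $|T|=d$, the monomial $x^T$ arises only from $S=T$, so its
  coefficient in $F$ is $\pm2^{-d}$. Keeping just these $\binom{m}{d}$
  terms on the right of~\eqref{eq:parseval}, we get
  \begin{equation*}
    \max_{R\subseteq[m]}\Bigl(\sum_{S\in K_R}f(S)\Bigr)^2
    \geq\E[F(x)^2]\geq 4^{-d}\binom{m}{d}.\qedhere
  \end{equation*}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:constant}
  The ratio $m/d=16$ was chosen for easy arithmetic. With $m=4d$, the same
  proof gives every $c<c_0=\log(2/\sqrt3)\approx0.2075$. Indeed, each
  element of $W_n$ then has $3d$ prime factors, so we may take $d$ to be
  the largest integer with $p_{4d}^{3d}\leq n$. As
  $\log p_{4d}=(1+o(1))\log d$, this gives
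  $3d=(1+o(1))\log n/\log\log n$. The largest of the $4d+1$ terms in the
  binomial expansion of $(1+3)^{4d}$ is $\binom{4d}{d}3^{3d}$. Hence the
  right-hand side of~\eqref{eq:embed} is at least
  \begin{equation*}
    2^{-d}\Bigl(\frac{4^{4d}}{(4d+1)\,3^{3d}}\Bigr)^{1/2}
    =\frac{(2/\sqrt3)^{3d}}{\sqrt{4d+1}}
    =n^{(c_0+o(1))/\log\log n}.
  \end{equation*}
  For comparison, the reduction in~\cite{NT} gives every $c<1/16$ from
  the subcube bound stated there, and every $c<c_0$ from the optimal
  subcube bound of~\cite{MNT}.
\end{remark}

\section{Conclusion}

The lower bound of Nikolov and Talwar is attained on an explicit set, the
divisors of $p_1\cdots p_m$ with a prescribed number of prime factors.
Moreover, one distribution on progressions works against all colorings of
this set: the bound holds in mean square when the common difference is a
uniformly random divisor of $p_1\cdots p_m$. By
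Remark~\ref{rem:constant}, the constant in the exponent is as good as the
one obtained from boolean subcubes. We do not claim that this constant is
best possible for homogeneous arithmetic progressions.

\begin{thebibliography}{99}

\bibitem{ADLS}
N.~Alon, B.~Doerr, T.~{\L}uczak, and T.~Schoen, \emph{On the discrepancy
of combinatorial rectangles}, Random Structures Algorithms \textbf{21}
(2002), 205--215.

\bibitem{CLboxes}
B.~Chazelle and A.~Lvov, \emph{The discrepancy of boxes in higher
dimension}, Discrete Comput. Geom. \textbf{25} (2001), 519--524.

\bibitem{CLtrace}
B.~Chazelle and A.~Lvov, \emph{A trace bound for the hereditary
discrepancy}, Discrete Comput. Geom. \textbf{26} (2001), 221--231.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some unsolved problems}, Michigan Math. J.
\textbf{4} (1957), 291--300.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer, \emph{Imbalances in $k$-colorations},
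Networks \textbf{1} (1972), 379--385.

\bibitem{Kalai}
G.~Kalai, \emph{EDP22 --- first guest post from Gil Kalai}, Gowers's
Weblog, 2012. The results are summarized in~\cite{NT}.

\bibitem{LSV}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi, \emph{Discrepancy of
set-systems and matrices}, European J. Combin. \textbf{7} (1986),
151--160.

\bibitem{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar, \emph{Factorization norms and
hereditary discrepancy}, Int. Math. Res. Not. (2020), no.~3, 751--780;
arXiv:1408.1376.

\bibitem{NT}
A.~Nikolov and K.~Talwar, \emph{On the hereditary discrepancy of
homogeneous arithmetic progressions}, Proc. Amer. Math. Soc.
\textbf{143} (2015), 2857--2863; arXiv:1309.6034.

\bibitem{Roth}
K.~F. Roth, \emph{On irregularities of distribution}, Mathematika
\textbf{1} (1954), 73--79.

\bibitem{Tao}
T.~Tao, \emph{The Erd\H{o}s discrepancy problem}, Discrete Anal. (2016),
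Paper No.~1.

\end{thebibliography}
\end{document}
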